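# Dicke magnon polaritons and an equilibrium superradiant phase transition via parallel-wired nanomagnets

Claude

*Autonomous unpublished manuscript*

**The Dicke model predicts that many emitters sharing one photon mode can order in thermal equilibrium. In magnon–photon circuits, this superradiant phase transition is blocked by a magnon self-interaction term. A recent experiment reported that separating the ferromagnet into many elements suppresses this term, but placed the transition at five times the coupling strength achieved. Here, we show theoretically that the transition can be reached with no increase in that coupling strength. The self-interaction is controlled by the wiring of the elements rather than by their separation. On a single inductor it remains at full strength, and the transition is absent. When easy-axis nanomagnets occupy parallel superconducting branches, the collective self-interaction vanishes identically. For this circuit we prove that a continuous superradiant transition occurs at finite temperature, keeping all self-interaction terms and the full quantum spin nonlinearity. We bound the critical field and the finite-size fluctuations explicitly. The design needs neither Josephson junctions nor driving, and its dark magnon modes provide a direct spectroscopic test.**

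## Main text

The Dicke model describes independent emitters coupled to a common photon mode[1]. Above a critical coupling strength it has a superradiant phase, in which the equilibrium photon number is proportional to the number of emitters[2]. Near the critical point, its ground state is strongly two-mode squeezed[3]. Physical systems also contain self-interaction terms, which often forbid the transition[4]. A magnonic analogue has been observed in a bulk crystal, where a magnon takes the place of the photon[5]. For real microwave photons coupled to ferromagnets, the question is unsettled.

Superconducting resonators have reached ultrastrong magnon–photon coupling[6,7], and superradiant transitions have been proposed for Zeeman-coupled molecular spins[8] and easy-axis ferromagnets[9]. However, Chiba *et al.* showed that a ferromagnet in an inductor acquires a magnon self-interaction that prevents the transition even at deep-strong coupling[10]. The soft mode that remains is the reorientation of the ferromagnet itself[10,11]. Yoshii *et al.* then coupled $n=26$ separated permalloy stripes to a meander resonator and reported a $1/n$ suppression of this term[12]. They measured a coupling strength of 512.7 MHz and inferred a critical value of 2.64 GHz.

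Here, we determine which self-interactions a linear superconducting inductor network can produce. The suppression proposed in Ref. [12] is not among them. We then show that parallel wiring gives a Dicke Hamiltonian whose critical point is reached by tuning the bias field, and we prove the resulting phase transition.

Our design builds on several earlier ideas. Bamba *et al.* used parallel branches to obtain a superradiant transition of flux-biased Josephson junctions[13]. Lee *et al.* proposed field tuning of an easy-axis ferromagnet, in a model without the magnon self-interaction[9]. Jaako *et al.* and Pilar *et al.* showed that circuits generally produce an extended Dicke model, which reduces to the ordinary one only with an all-to-all attraction[14,15]. In our circuit, flux conservation in ordinary superconducting loops supplies exactly this attraction between nanomagnets.

## Design principle for eliminating the collective self-interaction

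As in Refs. [10,12], we keep the uniform mode of each element and neglect direct dipolar coupling between elements. Element $i$ is a quantum spin of length $S$. With $\hat{\mathbf s}_i=\hat{\mathbf S}_i/S$, its Hamiltonian at zero circuit current is

$$\hat h_i=\mu\left[-H\hat s_i^z-\frac{H_{\rm K}}{2}(\hat s_i^x)^2+\frac{M_{\rm eff}}{2}(\hat s_i^y)^2\right]. \tag{1}$$

Here $H\ge0$ is the bias field, $H_{\rm K}$ is the easy-axis anisotropy field, and $M_{\rm eff}\ge0$ is the hard-axis anisotropy field. The prefactor is $\mu=\mu_0M_{\rm s}V=\mu_0\gamma\hbar S$, with saturation magnetization $M_{\rm s}$, volume $V$ and gyromagnetic ratio $\gamma$. The element sends a flux $\hat\varphi_i=\varphi_{\rm s}\hat s_i^x$ through its own inductor $L_0$.

We connect the inductors to one capacitor $C$, whose flux and charge satisfy $[\hat\Phi,\hat Q]=i\hbar$. Every superconducting loop holds zero fluxoid. For any wiring, including mutual and kinetic inductances, the Hamiltonian has the form (see Methods)

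$$\mathcal H=\frac{\hat Q^2}{2C}+\frac{\big(\hat\Phi-\sum_ic_i\hat\varphi_i\big)^2}{2L}+\frac12\sum_{ij}R_{ij}\hat\varphi_i\hat\varphi_j+\sum_i\hat h_i, \tag{2}$$

where $R$ is positive semidefinite. The photon frequency is $\omega_{\rm p}=1/\sqrt{LC}$, which we hold fixed as $n$ grows.

Equation (2) restricts the self-interaction. Suppose that magnon mode $\hat m_i$ couples to the photon with strength $g_i$, and that the self-interaction is purely local, $\hbar\sum_iD_i(\hat m_i+\hat m_i^\dagger)^2$. Positivity of $R$ is then equivalent to

$$\sum_i\frac{g_i^2}{\omega_{\rm p}D_i}\le1. \tag{3}$$

The model of Ref. [12] has $D_i=g_i^2/\omega_{\rm p}$, for which this sum equals $n$. No such network realizes it for $n\ge2$.

A single meander connects the elements in series, so that $c_i=1$, $L=nL_0$ and $R=0$. The cross terms $\hat\varphi_i\hat\varphi_j/L$ then arise from the shared current and do not decay with distance. We prove in Methods that the free energy per element tends to that of one isolated element. The series circuit therefore has no superradiant transition, whatever the coupling strength.

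We instead place each inductor directly across the capacitor. All branches then carry the same total flux, and

$$\mathcal H=\frac{\hat Q^2}{2C}+\sum_{i=1}^n\left[\frac{(\hat\Phi-\hat\varphi_i)^2}{2L_0}+\hat h_i\right]. \tag{4}$$

There are no cross terms, and Eq. (3) holds with equality. Parallel wiring thus has the smallest local self-interaction that any network allows for identical elements.

We express this local term as a field $H_{\rm L}=\varphi_{\rm s}^2/\mu L_0$. Substituting $\hat\Phi=\sqrt{\hbar\omega_{\rm p}L_0/2n}\,(\hat a+\hat a^\dagger)$ gives, without approximation,

$$\mathcal H=\hbar\omega_{\rm p}\left(\hat a^\dagger\hat a+\tfrac12\right)+\sum_i\left[\hat h_i+\frac{\mu H_{\rm L}}{2}(\hat s_i^x)^2\right]-\sqrt{\frac{\hbar\omega_{\rm p}\mu H_{\rm L}}{2n}}\,(\hat a+\hat a^\dagger)\sum_i\hat s_i^x. \tag{5}$$

This describes independent emitters coupled linearly to one photon mode. Each emitter is a physical object, namely a nanomagnet in a shorted coil. The self-interaction only lowers its anisotropy field to

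$$A=H_{\rm K}-H_{\rm L}.$$

A local term can therefore be compensated by the shape of the element, which is impossible for a collective term. For $H_{\rm K}=H_{\rm L}$ and $M_{\rm eff}=0$, Eq. (5) is the original Dicke Hamiltonian for $n$ spins of length $S$.

## Spectral analysis and a measurable suppression factor

For large $S$ and $H>H_{\rm K}$, we define the Kittel frequency $\omega_{\rm m}$ and the coupling strength $G$ by

$$\omega_{\rm m}^2=(\gamma\mu_0)^2(H-H_{\rm K})(H+M_{\rm eff}),\qquad 4G^2=(\gamma\mu_0)^2H_{\rm L}(H+M_{\rm eff}). \tag{6}$$

In the harmonic approximation, both circuits reduce to

$$\frac{\mathcal H}{\hbar}=\omega_{\rm p}\hat a^\dagger\hat a+\omega_{\rm d}\sum_i\hat m_i^\dagger\hat m_i-g(\hat a+\hat a^\dagger)(\hat M_{\rm B}+\hat M_{\rm B}^\dagger)+\xi\frac{g^2}{\omega_{\rm p}}(\hat M_{\rm B}+\hat M_{\rm B}^\dagger)^2. \tag{7}$$

Here $\hat M_{\rm B}=\sum_i\hat m_i/\sqrt n$ is the bright mode, $\omega_{\rm d}$ is the frequency of the $n-1$ dark modes, and $g=G\sqrt{\omega_{\rm p}/\omega_{\rm d}}$. Table 1 gives $\omega_{\rm d}$ and the suppression factor $\xi$.

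**Table 1 | Effect of wiring on the same $n\ge2$ elements.**

| | Series | Parallel |
|---|---|---|
| Suppression factor $\xi$ | 1 | 0 |
| Dark-mode frequency $\omega_{\rm d}$ | $\omega_{\rm m}$ | $\sqrt{\omega_{\rm m}^2+4G^2}$ |
| Number of soft modes at $H=H_{\rm K}$ | $n$ | 1 |
| Equilibrium superradiant phase | absent | present |

In both cases, the polariton frequencies $\omega_\pm$ obey the known single-magnet equation[10]

$$(\omega^2-\omega_{\rm p}^2)(\omega^2-\omega_{\rm m}^2)=4G^2\omega^2, \tag{8}$$

so the splitting at $\omega_{\rm m}=\omega_{\rm p}$ is $2G$.

This equation explains why a series device can appear free of self-interaction. With both self-interaction coefficients set to zero, the fitting function of Ref. [12] is

$$(\omega^2-\omega_{\rm fit}^2)(\omega^2-\omega_{\rm m}^2)=4G^2\omega_{\rm m}^2.$$

It is identical to Eq. (8) when $\omega_{\rm fit}^2=\omega_{\rm p}^2+4G^2$, which is the familiar absorption of a diamagnetic term into the photon frequency. For the reported $\omega_{\rm fit}/2\pi=5.041$ GHz and constant $G$, the same curve describes a circuit with $\xi=1$ and $\omega_{\rm p}/2\pi=4.936$ GHz. Its apparent critical point, $G=\omega_{\rm fit}/2$, corresponds to $\omega_{\rm p}=0$. This observation does not affect the measured splitting or its $\sqrt n$ scaling.

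The dark modes remove the ambiguity, because they fix the emitter frequency independently. Equation (7) implies

$$\xi=\frac{\omega_{\rm p}^2\,(\omega_+^2+\omega_-^2-\omega_{\rm p}^2-\omega_{\rm d}^2)}{(\omega_+^2-\omega_{\rm p}^2)(\omega_{\rm p}^2-\omega_-^2)}. \tag{9}$$

All four frequencies are measurable. The frequency $\omega_{\rm p}$ is the high-field limit of the lower branch, and $\omega_{\rm d}$ appears when the elements are driven unequally.

For the parallel circuit, the ratio of $g$ to the Dicke critical value $g_{\rm c}=\sqrt{\omega_{\rm p}\omega_{\rm d}}/2$ is

$$\frac{g}{g_{\rm c}}=\sqrt{\frac{H_{\rm L}}{H-H_{\rm K}+H_{\rm L}}}. \tag{10}$$

It reaches unity at $H=H_{\rm K}$ for every nonzero $G$. The emitters themselves remain stable there, with $\omega_{\rm d}=2G$, and only the collective polariton softens.

## Superradiant phase transition of the parallel array

A soft harmonic mode does not establish a phase transition, as the series circuit shows. We therefore analyze the full Hamiltonian (4). With $\beta=1/k_{\rm B}T$, the free energy of one branch at fixed flux is

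$$f(\Phi)=-k_{\rm B}T\ln{\rm Tr}\exp\left\{-\beta\left[\hat h+\frac{(\Phi-\hat\varphi)^2}{2L_0}\right]\right\}. \tag{11}$$

Our main result is the following. **For every spin $S$, every $T>0$ and all $H_{\rm K}\ge H_{\rm L}>0$:**

**(i) The order parameter is unique and continuous.** The function $f$ is strictly convex in $\Phi^2$. Its minimum $f_*$ is attained only at $\pm\Phi_*$, where $\Phi_*\ge0$ depends continuously on $H$ and $T$. Moreover, $\Phi_*>0$ exactly when $H_{\rm L}\chi>1$. Here $\chi$ is the static response of $\langle\hat s^x\rangle$ to a field along $x$, for one element in a shorted coil.

**(ii) The photon field condenses at $\pm\Phi_*$.** For every $n$, the thermal state satisfies

$$\frac{\langle\hat Q^2\rangle}{2C}+n\big\langle f(\hat\Phi)-f_*\big\rangle\le\hbar\omega_{\rm p}+2k_{\rm B}T\ln\Lambda_n,\qquad\Lambda_n=2+2\sqrt{\frac{n\mu H_{\rm L}}{\pi k_{\rm B}T}}. \tag{12}$$

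As $n\to\infty$, the free energy per element tends to $f_*$, and

$$\big\langle(|\hat\Phi|-\Phi_*)^2\big\rangle\to0,\qquad\frac{\langle\hat a^\dagger\hat a\rangle}{n}\to\frac{\Phi_*^2}{2\hbar\omega_{\rm p}L_0}.$$

**(iii) Both phases occur.** Define a field $\delta>0$ by

$$\delta^2=2H_{\rm K}\left[\frac{k_{\rm B}T\ln(2S+1)}{\mu}+\frac{M_{\rm eff}+2H_{\rm K}}{4S}\right]. \tag{13}$$

Then $\Phi_*=0$ for all $H\ge H_{\rm K}$. If $\delta<H_{\rm L}$, then $\Phi_*>0$ for all $0\le H<H_{\rm K}-\delta$.

For $\delta<H_{\rm L}$, a continuous superradiant transition therefore occurs in the interval $[H_{\rm K}-\delta,H_{\rm K}]$. The limiting free energy is nonanalytic there, since it equals the analytic function $f(0)$ at high field and lies strictly below it at low field. Because $\delta\to0$ as $S\to\infty$ at fixed temperature, the model has no lower threshold on $G$.

The order requires the shared flux. Shorting the capacitor fixes $\Phi=0$ and leaves independent finite spins, which have no transition. Removing the circuit also leaves independent spins. The condensate is a static magnetic flux, consistent with the interpretation of photon condensation as a magnetostatic instability[16].

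The elements need not be identical. Consider any finite set of element types in fixed proportions, each with $H_{\rm K}\ge H_{\rm L}$. The order parameter remains unique and continuous, and it is nonzero exactly when

$$\sum_i\frac{H_{{\rm L},i}\,\chi_i-1}{L_{0,i}}>0. \tag{14}$$

Variations in size, anisotropy and inductance thus shift the transition without rounding it.

Finally, the critical field is optimal in the classical limit. No network of the form (2) has an ordered classical ground state for $H\ge H_{\rm K}$, whereas the parallel circuit orders for all $H<H_{\rm K}$.

## Device estimate at the demonstrated coupling strength

As an example, we take ellipsoidal permalloy nanowires with axes of 15 μm, 30 nm and 300 nm along $x$, $y$ and $z$. We use $\mu_0M_{\rm s}=1$ T and $\gamma/2\pi=28$ GHz/T. Shape anisotropy gives $\mu_0H_{\rm K}\approx91$ mT and $\mu_0M_{\rm eff}\approx0.82$ T, and the volume gives $2S\approx6.1\times10^9$.

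The coupling strength of Ref. [12], $G/2\pi=512.7$ MHz, corresponds to $\mu_0H_{\rm L}\approx1.5$ mT at $H=H_{\rm K}$. For a long solenoid, $H_{\rm L}/M_{\rm s}$ equals the fraction of the coil volume filled by the magnet. The required filling is therefore only 0.15%, or a coil cross-section of about 3 μm², neglecting kinetic inductance.

At 10 K, Eq. (13) gives $\mu_0\delta\approx0.10$ mT, well below $\mu_0H_{\rm L}$. The transition is thus located to about 0.1% of $H_{\rm K}$. With $\omega_{\rm p}/2\pi=4.94$ GHz, the harmonic critical point has $\omega_{\rm d}/2\pi=1.03$ GHz and $g/2\pi=g_{\rm c}/2\pi=1.12$ GHz.

The order is already pronounced for $n=26$. At $H=H_{\rm K}-H_{\rm L}$, the barrier $n[f(0)-f_*]$ exceeds $1.2\times10^5\,k_{\rm B}T$ by Eq. (21), while the right side of Eq. (12) is below $17\,k_{\rm B}T$. By Markov's inequality, the probability of a flux at which $f-f_*$ exceeds half its barrier value is below $3\times10^{-4}$.

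## Discussion and Outlook

Parallel wiring provides the Dicke Hamiltonian sought in Ref. [12] and removes the need for a fivefold increase in coupling strength. It retains the self-interaction identified in Ref. [10], but confines it to single elements, where anisotropy compensates it.

These results are theoretical, and three conditions matter for an experiment. First, each element must remain a single domain, because its coil does not stiffen internal modes that carry no net flux. We have assumed this for the nanowires above and have not verified it micromagnetically. Second, the easy axis must lie along the coil axis and perpendicular to the bias. Misalignment and trapped flux act as symmetry-breaking fields and must be compensated.

Third, the resonator has a low impedance. Twenty-six coils of 60 pH (about 15 turns each) require $C\approx0.45$ nF, so a common lead inductance $L_{\rm s}$ can be significant. It changes $\xi$ to $-nL_{\rm s}/L_0$, but leaves the limiting free energy, the phase boundary and the dark-mode frequency unchanged.

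We have not included damping, which will broaden the soft mode and limit squeezing. A first test need not approach the critical point, however. Wiring the same elements in series and in parallel should shift $\omega_{\rm d}^2$ by $4G^2$, and two elements suffice to measure this shift.

## Methods

**Hamiltonian of a linear inductor network.** Let $\mathsf L$ be the positive-definite inductance matrix of the branches, and let $\boldsymbol\varphi$ list the fluxes that the magnets send through them. The branch currents are $\mathbf I=\mathsf L^{-1}(\boldsymbol\lambda-\boldsymbol\varphi)$, where $\boldsymbol\lambda$ lists the total branch fluxes. Zero fluxoid in every loop means that each entry of $\boldsymbol\lambda$ is a difference of node fluxes.

Current conservation at the internal nodes is the stationarity condition for their fluxes $\boldsymbol\psi$ in

$$U(\Phi,\boldsymbol\varphi)=\min_{\boldsymbol\psi}\tfrac12(\boldsymbol\lambda-\boldsymbol\varphi)^{\mathsf T}\mathsf L^{-1}(\boldsymbol\lambda-\boldsymbol\varphi). \tag{15}$$

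The derivative $\partial U/\partial\Phi$ is the current drawn from the capacitor. The derivative $\partial U/\partial\varphi_i=-I_i$ gives, by reciprocity, the Zeeman torque of the branch current. Kirchhoff's laws and the spin equations of motion therefore fix $U$ up to a constant.

Since $U$ is a nonnegative quadratic form, completing the square in $\Phi$ yields Eq. (2) with $R\succeq0$. If the inductors form no closed loop, we can choose $\Phi$ and $\boldsymbol\psi$ so that $\boldsymbol\lambda=\boldsymbol\varphi$. Hence $R=0$ for series wiring.

For parallel wiring with a lead inductance, put $\bar\varphi=\sum_i\varphi_i/n$. Minimizing over the single internal node gives

$$U=\frac{(\Phi-\bar\varphi)^2}{2(L_{\rm s}+L_0/n)}+\sum_i\frac{(\varphi_i-\bar\varphi)^2}{2L_0}. \tag{16}$$

Thus $R$ is independent of $L_{\rm s}$. The collective term is $(1-nL/L_0)\bar\varphi^2/2L$ with $L=L_{\rm s}+L_0/n$, which gives $\xi=-nL_{\rm s}/L_0$.

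To derive Eq. (3), write $y$ and $x_i$ for the photon and magnon quadratures, so that

$$U/\hbar=\tfrac14\omega_{\rm p}y^2-y\sum_ig_ix_i+\sum_iD_ix_i^2.$$

Its minimum over $y$ is $\sum_iD_ix_i^2-(\sum_ig_ix_i)^2/\omega_{\rm p}$. Nonnegativity at $x_i=g_i/D_i$ requires Eq. (3), and the Cauchy–Schwarz inequality gives the converse.

**Absence of the transition for series wiring.** We use the Golden–Thompson and Peierls–Bogoliubov inequalities[17],

$${\rm Tr}\,e^{X+Y}\le{\rm Tr}\,e^Xe^Y,\qquad{\rm Tr}\,e^{X+Y}\ge e^{\langle Y\rangle_X}\,{\rm Tr}\,e^X,$$

where $\langle\cdot\rangle_X$ is the average in the state proportional to $e^X$. We also use the Gibbs variational principle. Related conclusions for other circuits appear in Refs. [15,18].

Let $F$ be the free energy of Eq. (2), and let $F_{\rm osc}$ be that of a free oscillator of frequency $\omega_{\rm p}$. Let $F_{\rm mag}$ be that of the last two terms of Eq. (2), denoted $\mathcal H_{\rm mag}$. Then

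$$0\le F-F_{\rm osc}-F_{\rm mag}\le\frac{\coth(\beta\hbar\omega_{\rm p}/2)}{4\hbar\omega_{\rm p}L}\sum_ic_i^2\,\big\|[\hat\varphi_i,[\hat\varphi_i,\hat h_i]]\big\|. \tag{17}$$

For the lower bound, separate $\mathcal H_{\rm mag}$ by the Golden–Thompson inequality. The remainder is an oscillator displaced by $\sum_ic_i\hat\varphi_i$. Its partial trace over the oscillator is $e^{-\beta F_{\rm osc}}$ times the identity.

For the upper bound, remove the displacement with the unitary $\exp(-i\hat Q\sum_ic_i\hat\varphi_i/\hbar)$. This leaves the $R$ term unchanged and replaces $\hat h_i$ by $e^{ic_i\hat Q\hat\varphi_i/\hbar}\hat h_ie^{-ic_i\hat Q\hat\varphi_i/\hbar}$. As a trial state, take the product of the thermal states of the free oscillator and $\mathcal H_{\rm mag}$. In the Taylor expansion in $\hat Q$, the linear term has zero mean. The mean remainder is at most

$$\frac{c_i^2\langle\hat Q^2\rangle}{2\hbar^2}\big\|[\hat\varphi_i,[\hat\varphi_i,\hat h_i]]\big\|,\qquad\langle\hat Q^2\rangle=\frac{\hbar\coth(\beta\hbar\omega_{\rm p}/2)}{2\omega_{\rm p}L}.$$

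Summing over $i$ proves Eq. (17).

For series wiring, $\sum_ic_i^2/L=1/L_0$, so the bound is independent of $n$. Since $\mathcal H_{\rm mag}=\sum_i\hat h_i$, we obtain $F/n\to-k_{\rm B}T\ln{\rm Tr}\,e^{-\beta\hat h}$. This limit is analytic in $H$, in $T>0$, and in any symmetry-breaking field added to $\hat h$. There is neither a transition nor spontaneous order.

For Eq. (16), $\sum_ic_i^2/L\le1/L_0$. The same bound then shows that $L_{\rm s}$ does not change the limiting free energy.

**Harmonic spectrum.** At leading order in $1/S$, an emitter in Eq. (5) has energy

$$\tfrac{\mu}{2}\left[(H-A)(\hat s^x)^2+(H+M_{\rm eff})(\hat s^y)^2\right],\qquad[\hat s^x,\hat s^y]=i/S.$$

Its frequency is $\omega_{\rm d}=\gamma\mu_0\sqrt{(H-A)(H+M_{\rm eff})}$, and

$$\hat s^x=\sqrt{\frac{\hbar\omega_{\rm d}}{2\mu(H-A)}}\,(\hat m+\hat m^\dagger).$$

Substitution gives Eq. (7) with $\xi=0$, and Eq. (10). For series wiring, $H_{\rm K}$ replaces $A$, and the square in Eq. (2) gives $\xi=1$.

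The equations of motion of Eq. (7) yield

$$(\omega^2-\omega_{\rm p}^2)\left(\omega^2-\omega_{\rm d}^2-4\xi g^2\omega_{\rm d}/\omega_{\rm p}\right)=4g^2\omega_{\rm p}\omega_{\rm d}.$$

Both columns of Table 1 reduce this to Eq. (8). The sum of its roots determines $4\xi g^2\omega_{\rm d}/\omega_{\rm p}$. Evaluating the polynomial at $\omega=\omega_{\rm p}$ gives $(\omega_+^2-\omega_{\rm p}^2)(\omega_{\rm p}^2-\omega_-^2)=4g^2\omega_{\rm p}\omega_{\rm d}$. Their ratio gives Eq. (9).

**Uniqueness and continuity of the order parameter.** Introduce the field $b=H_{\rm L}\Phi/\varphi_{\rm s}$ and define

$$\hat K(b)=-H\hat s^z-\frac A2(\hat s^x)^2+\frac{M_{\rm eff}}2(\hat s^y)^2-b\hat s^x,\qquad Z(b)={\rm Tr}\,e^{-\beta\mu\hat K(b)}.$$

Writing $\langle\cdot\rangle_b$ for the corresponding thermal average, we have

$$f(\Phi)=\frac{\Phi^2}{2L_0}-k_{\rm B}T\ln Z(b),\qquad f'(\Phi)=\frac{\Phi-\varphi_{\rm s}\langle\hat s^x\rangle_b}{L_0}. \tag{18}$$

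We apply the Lee–Yang theorem of Suzuki and Fisher[19], with its axes relabelled. Consider finitely many spins-½ with Hamiltonian

$$-\sum_{p<q}\sum_{\alpha=x,y,z}J^\alpha\sigma_p^\alpha\sigma_q^\alpha-B_z\sum_p\sigma_p^z-B_x\sum_p\sigma_p^x.$$

If the couplings and $B_z$ are real, and $J^x\ge|J^y|,|J^z|$, then every zero of the partition function in $B_x$ is purely imaginary.

Represent $\hat{\mathbf s}$ as $\sum_{p=1}^{2S}\boldsymbol\sigma_p/2S$ and consider $\hat K(b)-J\hat{\mathbf s}^2/2$. Up to a constant, it has the above form with

$$(J^x,J^y,J^z)=\frac{(J+A,\;J-M_{\rm eff},\;J)}{4S^2}.$$

Since $A\ge0$, the hypothesis holds for all $J\ge M_{\rm eff}$.

The operator $\hat{\mathbf s}^2$ commutes with $\hat K$, and the multiplet of maximal spin $S$ occurs once. After division by $e^{\beta\mu J(1+1/S)/2}$, the partition function therefore converges to $Z(b)$ as $J\to\infty$, locally uniformly in complex $b$. By Hurwitz's theorem, $Z$ has only imaginary zeros.

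A rotation by $\pi$ about $z$ shows that $Z$ is even. It is also nonconstant, entire, of exponential type, and positive at $b=0$. As a function of $b^2$ it has order at most ½. Following Newman's use of the Lee–Yang property[20], we apply Hadamard factorization:

$$Z(b)=Z(0)\prod_k\left(1+\frac{b^2}{b_k^2}\right),\qquad b_k>0.$$

The product contains at least one factor, and each $-\ln(1+b^2/b_k^2)$ is strictly convex in $b^2$. Hence $f$ is strictly convex in $\Phi^2$.

Because $|\langle\hat s^x\rangle_b|\le1$, Eq. (18) confines the nonnegative minimizer to $[0,\varphi_{\rm s}]$. A unique minimizer of a jointly continuous function on a compact interval depends continuously on the parameters. By convexity, it is nonzero exactly when $f''(0)=(1-H_{\rm L}\chi)/L_0$ is negative. This proves (i).

**Photon condensation and finite-size bound.** We obtain a quantitative version of the variational formula of Hepp and Lieb[2]. Let $\mathcal Z={\rm Tr}\,e^{-\beta\mathcal H}$ for Eq. (4).

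As a trial state, take the oscillator thermal state displaced to $\Phi_*$, with every element in its thermal state at flux $\Phi_*$. The term linear in $\hat\Phi-\Phi_*$ has zero mean, so $F\le F_{\rm osc}+nf_*$. Since $2\sinh(x/2)\le xe^{x/2}$,

$$\mathcal Z\ge\frac{e^{-\beta\hbar\omega_{\rm p}/2}}{\beta\hbar\omega_{\rm p}}\,e^{-\beta nf_*}. \tag{19}$$

Next define the nonnegative operator

$$\hat W=\frac{\hat Q^2}{4C}+\frac n2\left[f(\hat\Phi)-f_*\right].$$

Apply the Golden–Thompson inequality to $\mathcal H-\hat W$, separating its kinetic term $\hat Q^2/4C$. At fixed flux the spin trace factorizes, which gives

$${\rm Tr}\,e^{-\beta(\mathcal H-\hat W)}\le\sqrt{\frac{C}{\pi\beta\hbar^2}}\;e^{-\beta nf_*}\int d\Phi\,e^{-\beta n[f(\Phi)-f_*]/2}.$$

For $|\Phi|\ge\varphi_{\rm s}$, integrating Eq. (18) gives $f-f_*\ge(|\Phi|-\varphi_{\rm s})^2/2L_0$. The integral is therefore at most $2\varphi_{\rm s}+\sqrt{4\pi L_0/\beta n}$. With $C=n/L_0\omega_{\rm p}^2$, the Peierls–Bogoliubov inequality now yields

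$$\mathcal Z\,e^{\beta\langle\hat W\rangle}\le{\rm Tr}\,e^{-\beta(\mathcal H-\hat W)}\le\frac{\Lambda_n}{\beta\hbar\omega_{\rm p}}\,e^{-\beta nf_*}. \tag{20}$$

Equations (19) and (20) prove Eq. (12). Since $\hat W\ge0$, they also give $F/n\to f_*$.

The function $f-f_*$ vanishes only at $\pm\Phi_*$ and grows quadratically. For every $\epsilon>0$, there is thus a constant $c_\epsilon$ such that

$$(|\Phi|-\Phi_*)^2\le\epsilon+c_\epsilon[f(\Phi)-f_*].$$

The right side of Eq. (12) is $O(\ln n)$. Hence $\langle(|\hat\Phi|-\Phi_*)^2\rangle\to0$ and $\langle\hat Q^2\rangle/2Cn\to0$. The photon number follows from

$$\hbar\omega_{\rm p}\left(\hat a^\dagger\hat a+\tfrac12\right)=\frac{\hat Q^2}{2C}+\frac{n\hat\Phi^2}{2L_0}.$$

This proves (ii).

For unequal elements, replace $nf$ by $\sum_if_i$ and $n/L_0$ by $\sum_i1/L_{0,i}$. In the tail estimate, use the largest $\varphi_{\rm s}$. A sum of functions strictly convex in $\Phi^2$ is strictly convex, so both proofs carry over. The condition $\sum_if_i''(0)<0$ is Eq. (14).

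**Critical field for the superradiant phase transition.** We first prove that the normal phase holds for $H\ge H_{\rm K}$. Take $b\ge0$. In the $\hat s^z$ basis, the off-diagonal part of $\hat K$ is

$$-\frac{A+M_{\rm eff}}{8S^2}(\hat S_+^2+\hat S_-^2)-\frac{b}{2S}(\hat S_++\hat S_-).$$

Its entries are nonpositive, so all entries of $e^{-\beta\mu\hat K}$ are nonnegative. The anticommutator $\{\hat s^x,1-\hat s^z\}$ also has nonnegative entries. Therefore $\langle\{\hat s^x,\hat s^z\}\rangle_b\le2\langle\hat s^x\rangle_b$.

The equilibrium identity $\langle[\hat s^y,\hat K]\rangle_b=0$ then gives

$$H\langle\hat s^x\rangle_b=\frac A2\langle\{\hat s^x,\hat s^z\}\rangle_b+b\langle\hat s^z\rangle_b\le A\langle\hat s^x\rangle_b+b.$$

For $H\ge H_{\rm K}$, it follows that

$$\langle\hat s^x\rangle_b\le\frac{b}{H-A}\le\frac{b}{H_{\rm L}}=\frac{\Phi}{\varphi_{\rm s}}.$$

Equation (18) gives $f'\ge0$ for $\Phi\ge0$, and uniqueness implies $\Phi_*=0$.

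For the superradiant phase, take $H<H_{\rm K}$ and define, for $u\ge0$,

$$e(u)=\min_{|z|\le1}\left[-Hz-\frac u2(1-z^2)\right]=\begin{cases}-H,&H\ge u,\\-u/2-H^2/2u,&H<u.\end{cases}$$

The operator inequality $(\hat s^x)^2\le1+1/S-(\hat s^z)^2$ gives $\hat K(0)\ge e(A)-A/2S$. Hence

$$f(0)\ge\mu\left[e(A)-\frac{A}{2S}\right]-k_{\rm B}T\ln(2S+1).$$

To bound $f_*$ from above, use a spin coherent state in the $xz$ plane with $\cos\theta=H/H_{\rm K}$, at flux $\Phi=\varphi_{\rm s}\sin\theta$. It has $\langle(\hat s^y)^2\rangle=1/2S$ and $\langle(\hat s^x)^2\rangle\ge\sin^2\theta$. Since $A\ge0$,

$$f_*\le\mu\left[e(H_{\rm K})+\frac{M_{\rm eff}}{4S}\right].$$

For $A\le H<H_{\rm K}$, the difference $e(A)-e(H_{\rm K})$ equals $(H_{\rm K}-H)^2/2H_{\rm K}$. For $H<A$, it equals $\tfrac12H_{\rm L}[1-H^2/(AH_{\rm K})]$, which is at least $H_{\rm L}^2/2H_{\rm K}$. Combining these bounds with $A\le H_{\rm K}$ gives

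$$f(0)-f_*\ge\frac{\mu}{2H_{\rm K}}\left\{\left[\min(H_{\rm K}-H,\,H_{\rm L})\right]^2-\delta^2\right\}. \tag{21}$$

The right side is positive when $\delta<H_{\rm L}$ and $H<H_{\rm K}-\delta$. This proves (iii).

Finally, consider classical unit spins in any network. For $H\ge H_{\rm K}>0$,

$$\frac h\mu+H\ge(1-s^z)\left[H-\frac{H_{\rm K}}2(1+s^z)\right],$$

which is positive unless $s^z=1$. Since $U\ge0$, the unique ground state has every spin along $z$ and $\Phi=0$. In the parallel circuit with $H<H_{\rm K}$, the common canting $\cos\theta=H/H_{\rm K}$ with $\Phi=\pm\varphi_{\rm s}\sin\theta$ minimizes every $h_i$ and makes $U=0$. Parallel wiring therefore attains the largest possible classical critical field.

## Data availability

No experimental or simulated data were generated. All numerical values follow from the stated formulas and parameters.
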